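\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont,lmodern,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\V}{\operatorname{Var}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\dd}{\,\mathrm{d}}
\newtheorem{theoreme}{Theorem}
\newtheorem{prop}[theoreme]{Proposition}
\newtheorem{lem}[theoreme]{Lemma}
\newtheorem{corollaire}[theoreme]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarque}{Remark}

\title{From holes to overcrowding in the limiting point processes\\ of permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rescaled eigenangles of Ewens permutation matrices, with or without independent uniform phases, converge to two point processes. Bahier proved central limit theorems for their numbers of points in certain intervals $(a,a+b]$ as $b\to\infty$. We find the probability that the interval contains exactly $k$ points, with a relative error tending to zero uniformly. With phases, the formula holds for every $k\ge0$. Without phases, it holds for every $a\ge0$ and every $k\le\min(a+b-1,b^2/\log^{10}b)$, and it can fail when $k$ is of order $b^2\log^3b$. We also obtain precise large deviations at the scale $\log b$, and explicit rates for larger deviations and for holes.
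\end{abstract}

\section{Introduction}

\subsection{Counting eigenvalues of random permutation matrices}

Fix $\theta>0$. Under the Ewens$(\theta)$ measure, a permutation of $n$ elements has probability proportional to $\theta$ raised to its number of cycles. Its matrix is called \emph{modified} when the non-zero entries are multiplied by independent uniform phases. Wieand \cite{W1,W2} showed for $\theta=1$ that the number of eigenvalues in a fixed arc is asymptotically normal in both models. Extensions to all $\theta$, to other linear statistics and to shrinking arcs are in \cite{BD,B1,BN}.

\subsubsection*{Typical values}

Let $(y_j)_{j\ge1}$ have the Poisson--Dirichlet law of parameter $\theta$, and let $(\Phi_j)_{j\geq1}$ be uniform on $[0,1)$, independent of each other and of $(y_j)$. Najnudel and Nikeghbali \cite{NN} proved that the eigenangles multiplied by $n/2\pi$ converge on $(0,\infty)$ to
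\[
\tau_\infty=\sum_{j\ge1}\sum_{i\in\Z\setminus\{0\}}\delta_{i/y_j}
\qquad\text{and}\qquad
\widetilde\tau_\infty=\sum_{j\ge1}\sum_{i\in\Z}\delta_{(i+\Phi_j)/y_j}
\]
in the unmodified and modified models respectively. Write
\[
N_{a,b}=\tau_\infty((a,a+b])\quad(0\le a<\infty),\qquad N_{\infty,b}=\widetilde\tau_\infty((0,b]).
\]
The main theorems of Bahier \cite{B2} state that $N_{a,b}$ is asymptotically normal as $b\to\infty$, with a variance of order $\log b$, in three cases: $a=\infty$, $a$ fixed, and $a/b$ fixed. They describe the values within $\mathcal O(\sqrt{\log b})$ of the mean.

\subsubsection*{Atypical values}

The results we know of outside this window concern empty intervals. In \cite{NN}, the probability $\PP(N_{\infty,b}=0)$ is characterized by an integral equation. For $\theta=1$, $\PP(N_{0,b}=0)$ is Dickman's function, whose asymptotics are due to de Bruijn and Alladi. Arratia, Kochman and Zabell \cite{AKZ} interpreted these asymptotics as a local limit theorem for a tilted Poisson process, and extended them to other L\'evy measures on $[0,1]$.

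Our aim is one formula for $\PP(N_{a,b}=k)$ which covers holes, the Gaussian window, overcrowding and all intermediate values. We use the tilting idea of \cite{AKZ} in two variables. A two-variable saddle point with a Gamma function correction appears in the work of Hildebrand and Tenenbaum \cite{HT} on integers with $k$ prime factors. Size-biasing and the separation of small and large components are taken from the theory of logarithmic structures \cite{ABT}.

\subsection{Main results and outline of the paper}

Set $\alpha=b/(a+b)$ and $\beta=1-\alpha$, so that $\alpha=0$ is the modified model. A coordinate $y_j=x/b$ puts $m$ points in the interval with probability
\[
\chi_m(x)=\mathds 1_{\lfloor x/\alpha\rfloor-\lfloor\beta x/\alpha\rfloor=m}\quad(\alpha>0),
\qquad \chi_m(x)=(1-|x-m|)_+\quad(\alpha=0).
\]
For real $s<z$, define
\[
F_m(z)=\theta\int_0^\infty\bigl(\chi_m(x)e^{-zx}-\mathds 1_{m=0}\,e^{-x}\bigr)\frac{\dd x}{x},
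\qquad \Psi(z,s)=\sum_{m\ge0}F_m(z)e^{sm}.
\]
For an integer $0<k<a+b$, the \emph{saddle point} $(z,s)$ is the unique solution of $\Psi_s=k$, $\Psi_z=-b$, where subscripts denote partial derivatives. At this point, put
\begin{gather*}
v=\Psi_{ss},\qquad \sigma^2=\Psi_{zz}-\frac{\Psi_{zs}^2}{v},\qquad
G=\frac{\Gamma(\theta)\,b^{1-\theta}}{\sigma\sqrt{2\pi}}\,e^{\Psi(z,s)+zb-sk},\\
\rho_k=[w^k]\exp\Bigl(\sum_{m\ge1}F_m(z)e^{sm}(w^m-1)\Bigr),
\end{gather*}
where $[w^k]$ extracts a Taylor coefficient. For $k=0$ we take $s=-\infty$ and $sk=0$. Thus $\Psi=F_0$, $F_0'(z)=-b$, $\sigma^2=F_0''(z)$ and $\rho_0=1$.

\begin{theoreme}\label{t1}
As $b\to\infty$, uniformly over all integers $k\ge1$,
\[
\PP\bigl(\widetilde\tau_\infty((0,b])=k\bigr)\sim G\,\frac{\kappa^\kappa e^{-\kappa}}{k\,\Gamma(\kappa)},
\qquad\text{where }\kappa=\frac{k^2}{v}.
\]
For $k=0$, the probability is equivalent to $G$.
\end{theoreme}

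\begin{theoreme}\label{t2}
\begin{enumerate}[label=(\roman*)]
\item As $b\to\infty$, uniformly over $a\ge0$ and $0\le k\le\min(a+b-1,\,b^2/\log^{10}b)$,
\[
\PP\bigl(\tau_\infty((a,a+b])=k\bigr)\sim G\rho_k .
\]
\item If moreover $|k-b|/\log b\to\infty$ and $\min(k,a+b-k)\ge b^\varepsilon$ for a fixed $\varepsilon>0$, then $\rho_k\sim(2\pi v)^{-1/2}$.
\item There is a sequence with $b\to\infty$, $k\le a+b-1$ and $k\sim8b^2\log^3b$ along which $\PP(N_{a,b}=k)/(G\rho_k)\to\infty$.
\end{enumerate}
\end{theoreme}

\begin{remarque}
Almost surely $N_{a,b}<a+b$. Hence, when $a\le b^{2-\varepsilon}$, and in particular in the two regimes of \cite{B2}, point (i) covers every possible value of $N_{a,b}$ except at most the largest one. By (iii), the other restriction on $k$ is optimal up to a power of $\log b$. We give no corrected formula beyond it.
\end{remarque}

For deviations of order $\log b$, only one saddle point equation is needed. Let
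\[
g_s(x)=\sum_{m\ge0}\chi_m(x)e^{s(m-x)},\qquad H(s)=\theta\int_0^b(g_s(x)-1)\frac{\dd x}{x},
\]
and let $\phi_\alpha(s)=\lim_{T\to\infty}T^{-1}\int_0^Tg_s$. With $S(s)=\sinh(s/2)/(s/2)$,
\begin{equation}\label{phi}
\phi_\alpha(s)=\begin{cases}
S(s)^2&\text{if $\alpha=0$ or $\alpha$ is irrational},\\[2pt]
\dfrac{S(s)^2S(s/q-s/r)}{S(s/q)S(s/r)}&\text{if $\beta=q/r\in(0,1)$ with $\gcd(q,r)=1$},\\[8pt]
(1-e^{-s})/s&\text{if }\alpha=1.
\end{cases}
\end{equation}

\begin{theoreme}\label{t3}
Let $b\to\infty$, let $a\in[0,\infty]$ vary arbitrarily, and let $s$ be bounded and such that $k=b+H'(s)$ is an integer. Then $H''(s)\asymp\log b$ and
\[
\PP(N_{a,b}=k)=\mathcal C\,\frac{e^{H(s)-sH'(s)}}{\sqrt{2\pi H''(s)}},\qquad\text{with }\mathcal C\asymp1.
\]
If $s\to0$, then $\mathcal C\to1$. If $\alpha$ is fixed, then, $\gamma_{\rm E}$ being Euler's constant,
\[
\mathcal C\sim\frac{\Gamma(\theta)}{\Gamma(\theta\phi_\alpha(s))}\,e^{-\gamma_{\rm E}\theta(\phi_\alpha(s)-1)}.
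\]
In particular, $(N_{a,b}-b-H'(0))/\sqrt{H''(0)}\overset{d}{\longrightarrow}\mathcal N(0,1)$ with no condition on $a$.
\end{theoreme}

The last assertion contains the three central limit theorems of \cite{B2}. The Gamma quotient is analogous to the one in the mod-Poisson convergence of the number of cycles, see \cite{FMN}. For larger deviations we get the following rates.

\begin{corollaire}\label{c4}
Fix $\alpha\in[0,1)$ and let $b\to\infty$. In (i) and (ii), let $k\ge0$, $D=k-b$ and $|D|/\log b\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha=0$, then $\displaystyle-\log\PP(N_{\infty,b}=k)\sim|D|\log\frac{|D|(b+|D|)}{b\log b}$.
\item If $\alpha>0$ and $D=o(b)$, then $\displaystyle-\log\PP(N_{a,b}=k)\sim\frac{|D|}{\varpi}\log\frac{|D|}{\log b}$. Here $\varpi=1-1/r$ if $\alpha$ is rational with reduced denominator $r$, and $\varpi=1$ otherwise.
\item If $\alpha>0$, then $\displaystyle-\log\PP(N_{a,b}=0)\sim\frac{a+b}{\lceil a/b\rceil}\log b$.
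\end{enumerate}
\end{corollaire}

Section~\ref{s2} expresses $\PP(N_{a,b}=k)$ through the density of a Poisson sum. Section~\ref{s3} gives two local limit theorems for this sum. We apply them in Section~\ref{s4} to each possible position of the saddle point. Sections~\ref{s5}, \ref{s6} and~\ref{s7} prove Theorem~\ref{t2}(iii), Theorem~\ref{t3} and Corollary~\ref{c4}. Three elementary lemmas are proved in the Appendix.

We write $L=\log b$. To prove a uniform estimate, we take an arbitrary sequence of parameters with $b\to\infty$ and pass freely to subsequences. The positive constants $c,C$ may depend on $\theta$ and on the subsequence, and may change from line to line.

\section{A tilted Poisson process}\label{s2}

For $-\infty\le s<z$, let $\Pi$ be a Poisson process on $\Z_{\ge0}\times(0,\infty)$ with intensity
\[
\nu(m,\mathrm dx)=\theta\chi_m(x)e^{sm-zx}\frac{\dd x}{x}.
\]
We call $m$ the \emph{type} of the point $(m,x)$. Let $(K,X)$ be the sum of all points, and $X_0$ the contribution of type $0$ to $X$. Put
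\[
\delta=z-s,\qquad\lambda_m=F_m(z)e^{sm}\quad(m\ge1),\qquad W=\sup\{e^{sm-zx}:\chi_m(x)>0\}.
\]
Thus $\lambda_m$ is the mean number of points of type $m$.

\begin{lem}\label{rep}
For fixed $\alpha$, the pair $(K,X)$ has the density
\[
p(k,b)=\frac{b^{\theta-1}}{\Gamma(\theta)}\,e^{sk-zb-\Psi(z,s)}\,\PP(N_{a,b}=k),\qquad a=\beta b/\alpha,
\]
which is continuous in $b>0$.
\end{lem}

\begin{proof}
When $(z,s)=(1,0)$, the second coordinates form a Poisson process of intensity $\theta e^{-x}\dd x/x$. Their sum $X$ is Gamma$(\theta)$, and the points divided by $X$ are Poisson--Dirichlet and independent of $X$ \cite[Chapter~9]{K}. The types are independent marks with laws $(\chi_m(x))_m$. This gives the formula for $(1,0)$.

The law of $\Pi$ for $(z,s)$ is obtained by tilting with $e^{sK-(z-1)X}$, whose mean is $e^{\Psi(z,s)}$ by Campbell's formula. Continuity holds because the point processes are locally finite and have no fixed atom.
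\end{proof}

By continuity, a bound on $p(k,\cdot)$ valid almost everywhere near $b$ is valid at $b$. We use this without further comment.

The laws of $(K,X)$ form a non-degenerate exponential family whose natural parameter domain is the open set $\{s<z\}$. For such a family, the mean map is a bijection onto the interior of the convex hull of the support \cite[Theorem~9.2]{BaN}. Here this interior is $\{(k,x):k>0,\ x>\alpha k\}$, so the saddle point exists and is unique. For $k=0$, note that $-F_0'$ decreases from $\infty$ to $0$. At the saddle point,
\[
\E K=k,\qquad\E X=b,\qquad\rho_k=\PP(K=k),\qquad v=\V K,\qquad\sigma^2=\min_t\V(X-tK).
\]
We use the last two formulas to define $v$ and $\sigma$ at other points.

For $\alpha>0$, call $[j\alpha,(j+1)\alpha)$ the $j$-th \emph{cell}. If $x=(j+t)\alpha$ with $0\le t<1$, then
\begin{equation}\label{cell}
\lfloor x/\alpha\rfloor-\lfloor\beta x/\alpha\rfloor=\lceil j\alpha-\beta t\rceil=\lceil x-t\rceil .
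\end{equation}
The next three lemmas are proved in the Appendix.

\begin{lem}\label{geo}
There are absolute constants $c_0,C>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\chi_m(x)=0$ unless $|x-m|<1$ and $x\ge\alpha m$. Also $\int\chi_m\ge c_0$ for $m\ge0$, and $\int\chi_m(x)\dd x/x\le C/m$ for $m\ge1$.
\item Call $m$ \emph{right-spread} if $\chi_m\ge1/4$ on a subset of $[m+c_0,m+1]$ of measure $c_0$. Define \emph{left-spread} likewise with $[m-1,m-c_0]$, and declare $0$ left-spread. Then $0$ is right-spread. For each integer $M\ge1$, at least $c_0M$ integers $m\in[1,M]$ are such that $m-1$ and $m$ are right-spread. The same holds for left-spread if $M\ge1/\beta$.
\end{enumerate}
\end{lem}

\begin{lem}\label{cos}
Let $f\le1/\eta$ be a probability density on $[-1,1]$. For all real $\xi,\psi$,
\[\int(1-\cos(\xi y+\psi))f(y)\dd y\ge c\eta^2\min(1,\xi^2).\]
\end{lem}

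\begin{lem}\label{shift}
Let $U=\sum_{m\ge1}mZ_m<\infty$, with independent Poisson variables $Z_m$. Suppose that $m\E Z_m\le A$ for all $m$, and that $m\E Z_m\ge\epsilon$ for $q_1<m\le q_2$, where $2\le2q_1\le q_2$. Then, for integers $n,n'\ge0$,
\[
|n\PP(U=n)-n'\PP(U=n')|\le CA\bigl(|n-n'|/q_1+(2q_1/q_2)^\epsilon\bigr).
\]
\end{lem}

Since $sm-zx=-\delta m-z(x-m)$, Lemma~\ref{geo}(i) gives $m\lambda_m\le CW$ and
\begin{equation}\label{crude}
ce^{-|z|-\delta m}\le m\lambda_m\le Ce^{|z|-\delta m},\qquad
ce^{-|z|}\le(1-e^{-\delta})\,\E X\le Ce^{|z|}.
\end{equation}
For a non-negative functional $F$, the Mecke formula \cite[Theorem~4.1]{LP} gives
\begin{equation}\label{mecke}
k\,\E\bigl(F(\Pi);K=k\bigr)=\int m\,\E\bigl(F(\Pi\cup\{(m,x)\});K=k-m\bigr)\dd\nu .
\end{equation}
Let $E$ be an event which is preserved when a point is deleted; the points may carry independent marks. The same formula with weight $x$, together with $\sum_m\chi_m=1$, gives $\E(Xf(X);E)\le\theta W\,\PP(E)\int f$ for $f\ge0$. Hence
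\begin{equation}\label{remove}
\PP(E,\,X\in\mathrm dx)\le\theta W\,\PP(E)\frac{\dd x}{x},\qquad k\,\PP(E,\,K=k)\le CW\,\PP(E).
\end{equation}

\begin{lem}\label{gam}
Let $b\to\infty$ with $z$ bounded and $k\asymp b\asymp1/\delta$. Then $\PP(K=k)\asymp1/b$. If moreover $\delta K$ converges in law to Gamma$(\kappa_0)$ and $\delta k\to x$, then $\PP(K=k)\sim\delta x^{\kappa_0-1}e^{-x}/\Gamma(\kappa_0)$.
\end{lem}

\begin{proof}
By \eqref{crude} and \eqref{mecke}, $k\PP(K=k)\asymp\PP(K<k)$. For a small fixed $\varepsilon$, the types $m\le\varepsilon k$ contribute at most $k/2$ to $\E K$, and the larger types are absent with probability at least $c$. Thus $\PP(K<k)\ge c$.

Lemma~\ref{shift} with $q_1=\varepsilon b$ and $q_2=b$ shows that $n\PP(K=n)$ varies by $\mathcal O(\varepsilon^c)$ for $|n-k|\le\varepsilon^2b$. Average over this window, and let $b\to\infty$, then $\varepsilon\to0$.
\end{proof}

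\section{Two local limit theorems}\label{s3}

Given a real $\tau$, a scale $\ell\in(0,1]$ and an integer $M\ge1$, we use the coordinates
\[
y=\frac{x-\tau m}{\ell},\qquad V=\Bigl(\frac mM,\,y\Bigr),\qquad Y=\frac{X-\tau K}{\ell}.
\]
Both results assume a bound of the form
\begin{equation}\label{T}
e^{sm-zx}\le e^{R-c|V|}\qquad\text{whenever }\chi_m(x)>0.
\end{equation}
It implies $W\le e^R$ and, by Lemma~\ref{geo}(i),
\begin{equation}\label{mom}
\int|V|^2e^{c|V|/2}\dd\nu\le Ce^R\log(2M),\qquad\int(m/M)^2e^{cm/2M}\dd\nu\le Ce^R.
\end{equation}

\subsection{Many points at the largest scale}

Call $m$ \emph{heavy} if $m=0$ or $\nu(m,\{|y|\le1\})\ge R^8/M$. Call $m$ \emph{smooth} if, for some $\eta\in[e^{-R},1]$, we have $\nu(m,\mathrm dy)\ge R^9M^{-1}\eta^{-3}\dd y$ on a subset of $[-1,1]$ of measure $\eta$. Smooth types are heavy.

\begin{prop}\label{many}
Assume \eqref{T} with $R\to\infty$. Suppose that $k=\E K$ is an integer and that $b=\E X\ge1$.
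\begin{enumerate}[label=(\alph*)]
\item If at least $M/R$ integers $m\in[1,M]$ are such that $m-1$ and $m$ are heavy, then $\PP(K=k)\sim(2\pi v)^{-1/2}$ and $k^2/v\to\infty$.
\item If in addition at least $M/R$ integers of $[0,M]$ are smooth and $\log M\le e^R$, then $p(k,b)\sim(2\pi\sigma\sqrt v)^{-1}$.
\item Suppose instead that $M=1$ and $0$ is smooth, and let $\sigma_0^2=\V X_0$. Then the density of $X_0$ is $(\sigma_0\sqrt{2\pi})^{-1}\bigl(e^{-(x-\E X_0)^2/2\sigma_0^2}+o(1)\bigr)$, uniformly in $x\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a) and (b), summing $m$ and $x\ge m-1$ over the heavy types gives $k\ge R^6M/2$ and $M\le2Rb$. We first prove (b).

For $\omega=(Mt,\xi)$ with $|t|\le\pi$, put
\[
\mathcal D(\omega)=\int(1-\cos(\omega\cdot V))\dd\nu,\qquad Q(\omega)=\int(\omega\cdot V)^2\dd\nu .
\]
Lemma~\ref{cos} applied to the smooth types gives $\mathcal D(\omega)\ge cR^8\min(1,\xi^2)$. We now use the inequality $1-\cos(u+u')\le2(1-\cos u)+2(1-\cos u')$. Keeping a mass $R^8/M$ in $\{|y|\le1\}$ for each heavy type, we get
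\[
\frac{R^8}{M}\sum_{m\le M\text{ heavy}}(1-\cos mt)\le2\mathcal D(\omega)+4R^8\min(1,\xi^2)\le C\mathcal D(\omega).
\]
The same inequality bounds $1-\cos rt$, for real $r\in[m-1,m]$, by $C(1-\cos mt)+C(1-\cos(m-1)t)$. The intervals $[m-1,m]$ with heavy endpoints fill a proportion at least $1/R$ of $[0,M]$. By Lemma~\ref{cos}, the sum above is therefore at least $cMR^{-3}\min(1,M^2t^2)$. Hence
\begin{equation}\label{Dlow}
\mathcal D(\omega)\ge cR^5\min(1,|\omega|^2),\qquad Q(\omega)\ge cR^5|\omega|^2.
\end{equation}

By \eqref{mom}, $\det Q\le e^{\mathcal O(R)}$ and $\int_{|V|>CR}|V|^3\dd\nu\le1$. So $\int|\omega\cdot V|^3\dd\nu\le CR|\omega|Q(\omega)$. On the ball $|\omega|\le R^{-3/2}$, the characteristic function of the centred vector $(K/M,Y)$ is thus $\exp(-\frac12Q(\omega)(1+o(1)))$, uniformly. Since $Q\ge cR^2$ on the boundary, its integral over the ball is $(2\pi+o(1))/\sqrt{\det Q}$.

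Before inverting, we remove an unlikely event. Let $\nu_1\le\nu$ be the sum of the minorants in the definition of the smooth types $m\le M$. Its mass $n_1$ is at least $R^8$. Split $\Pi$ into independent Poisson processes of intensities $\nu_1$ and $\nu-\nu_1$, and let $E$ be the event that the first has at most one point. Then $\PP(E)\le e^{-cR^8}$. Since $|e^w-1-w|\le|w|^2\max(1,e^{\Re w})$,
\[
\bigl|\E(e^{i\omega\cdot(K/M,Y)};E^c)\bigr|\le|\widehat\nu_1(\omega)|^2e^{-\min(n_1,\mathcal D(\omega))}.
\]
Plancherel's formula gives $\int_{|t|\le\pi}|\widehat\nu_1|^2\dd\omega\le CR^{18}e^{5R}$. By \eqref{Dlow}, the left side above has integral $\mathcal O(e^{-cR^2})$ outside the ball. Fourier inversion now shows that $E^c$ contributes
\[
\frac{1+o(1)}{2\pi M\ell\sqrt{\det Q}}=\frac{1+o(1)}{2\pi\sigma\sqrt v}
\]
to $p(k,b)$. This is at least $e^{-\mathcal O(R)}/b$. By \eqref{remove}, $E$ contributes $\mathcal O(e^{-cR^8}/b)$. This proves (b).

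For (a), make the same argument with $\xi=0$. Now \eqref{Dlow} follows directly from the heavy types. Use the second bounds in \eqref{mom} and \eqref{remove}, and let $\nu_1$ give mass $R^8/M$ to each heavy type in $[1,M]$, so that $n_1\ge R^7$. Also $v\le CRMk+M^2$ by \eqref{mom}, whence $k^2/v\to\infty$. For (c), make the argument with $t=0$ and $\nu$ restricted to type $0$. The inversion errors are uniform in the point of evaluation.
\end{proof}

\subsection{Few points at the largest scale}

In the second result $K$ need not be close to Gaussian. The fluctuations of $Y$ come from small types, which are almost unaffected by conditioning on $K$.

\begin{prop}\label{few}
Let $b\to\infty$, $k\asymp b$, $L^{-2/3}\le\ell\le1$ and $1\le B\le L^{o(1)}$. Assume that $\E K\le Bb$, that \eqref{T} holds with $R=B$ and $M\le b^2$, and that for $m\le b/B$,
\[
e^{sm-zx}\le Be^{-|y|}\ \text{ when }\chi_m(x)>0,\qquad m\lambda_m\ge\ell/B\ \text{ when }m\ge1.
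\]
Then $\PP(K=k)=b^{-1+o(1)}$, $\sigma^2\sim\V(X-\tau K)=\ell^3L^{1+o(1)}$, and
\[
p(k,b)=\frac{\PP(K=k)}{\sigma\sqrt{2\pi}}\Bigl(\exp\Bigl(-\frac{(b-\tau k-\E(X-\tau K))^2}{2\sigma^2}\Bigr)+o(1)\Bigr).
\]
\end{prop}

\begin{proof}
We may increase $B$, so assume $B\ge\log L$. Put $\Lambda=\ell L\ge L^{1/3}$. Call a quantity \emph{negligible} if it is $\mathcal O(\exp(-c\Lambda^{1/4}))$. It remains so after multiplication by $\exp(L^{o(1)})$.

We have $\lambda_1\le CB$, and $m\lambda_m\le Ce^B$ for all $m$. For $2\le m\le b/B$ we have $m\lambda_m\le C\ell B$, and the coordinate $y$ of a point of type $m$ has density at most $CB^2e^{-|y|}$.

\emph{Step 1: the cost of conditioning.} Let $b_0=b/B$ and $n=\lceil k/b_0\rceil=\mathcal O(B)$. The types in $[(k-b_0)/n,(k-b_0/2)/n]$ have total mass at least $c\ell/B^2$. The types larger than $b/L$ have total mass at most $CB\log L+\E K/b_0\le L^{o(1)}$. The other types contribute $o(b_0)$ to $\E K$.

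So, with probability at least $\exp(-L^{o(1)})$, exactly $n$ points have type larger than $b/L$, all in the above window, and the other types add up to at most $b_0/4$. On this event $1\le k-K\le b_0$. By \eqref{mecke},
\begin{equation}\label{cost}
\exp(-L^{o(1)})\le k\,\PP(K=k)\le Ce^B.
\end{equation}

\emph{Step 2: the small points.} Put $\Delta=B\Lambda^{1/4}/\ell=o(L)$ and $J=be^{-3\Delta}$. Call a point small if $2\le m\le be^{-4\Delta}$. A prime will refer to the small points and a double prime to all the others. The mean number $n'$ of small points is $\Lambda^{1+o(1)}$.

By Markov's inequality, $\PP(K'>J/2)$ is negligible. By \eqref{mecke} and \eqref{cost}, so is $\PP(K'>J\mid K=k)$. Apply Lemma~\ref{shift} to $K''$ with $q_1=be^{-2\Delta}$, $q_2=be^{-\Delta}$ and $\epsilon=\ell/B$. It shows that $k\,|\PP(K''=k-j)-\PP(K''=k)|$ is negligible, uniformly for $0\le j\le J$.

Summing against the law of $K'$ and using \eqref{cost}, we see that $\PP(K''=k-j)/\PP(K=k)-1$ is negligible for these $j$. Hence conditioning on $K=k$ changes the law of the small points by a negligible amount in total variation.

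\emph{Step 3: the other points.} We claim that
\begin{equation}\label{other}
\int(e^{|y|/B^2}-1)\dd\nu''\le\Lambda^{1/4+o(1)}.
\end{equation}
Type $0$ contributes $\mathcal O(1)$. The region $m\ge1$, $|y|\le B^2$ contributes at most $C(B+\ell B\Delta+B^2)$. By \eqref{T}, the rest contributes at most $CLe^{B-cB^2}=o(1)$. This proves the claim.

Let $Z$ be the sum of $|y|$ over the points which are not small. By \eqref{mecke} and \eqref{T},
\[k\,\E(e^{Z/B^2};K=k)\le Ce^B\,\E e^{Z/B^2}.\]
With \eqref{cost} and \eqref{other}, this shows that $\PP(Z>\Lambda^{1/3}\mid K=k)$ is negligible. Also $|\E Y''|+\V Y''\le\Lambda^{1/3}$ by \eqref{other}.

The density bound gives $\V Y'=\Lambda^{1+o(1)}$ and $\int|y|^3\dd\nu'\le\Lambda^{1+o(1)}$. Moreover $\V K'=o(\V K)$, since $\V K\ge c\ell b^2/B^3$. Applying Cauchy--Schwarz to the two groups separately, we get $\operatorname{Cov}(K,Y)^2=o(\V K\,\V Y)$. Thus $\sigma^2\sim\ell^2\V Y$.

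\emph{Step 4: inversion.} Let $E$ be the event that there are fewer than $n'/2$ small points. Then $\PP(E)\le e^{-cn'}$, so by \eqref{remove} and \eqref{cost} its contribution to $p(k,b)/\PP(K=k)$ is negligible. By Steps 2 and 3, for $|\xi|\le\Lambda^{-0.45}$,
\[
\E\bigl(e^{i\xi(Y-\E Y)};E^c\mid K=k\bigr)=e^{-\xi^2\V Y/2}+\mathcal O(\Lambda^{-0.1}).
\]
The error has integral $\mathcal O(\Lambda^{-0.55})=o((\V Y)^{-1/2})$.

For larger $\xi$, condition on all the types. The coordinates $y$ are then independent. For a small point, half of the law of $y$ lies in $|y|\le C\log B$. By Lemma~\ref{cos} after rescaling, its characteristic function has modulus at most $\exp(-L^{-o(1)}\min(1,\xi^2))$. Its squared $L^2$ norm is $\mathcal O(B^2)$. Use the second bound for two small points and the first for the others. The integral over $|\xi|>\Lambda^{-0.45}$ is then $\mathcal O(\exp(-\Lambda^{0.09}))$. Fourier inversion ends the proof.
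\end{proof}

\section{Position of the saddle point. Proof of Theorem~\ref{t1} and of points (i), (ii) of Theorem~\ref{t2}}\label{s4}

Let $(z,s)$ be the saddle point, under the hypotheses of Theorem~\ref{t1} or of Theorem~\ref{t2}(i). By Lemma~\ref{rep}, we must show that
\begin{equation}\label{goal}
p(k,b)\sim\frac{\PP(K=k)}{\sigma\sqrt{2\pi}},
\end{equation}
and evaluate $\PP(K=k)$ in the settings of Theorems~\ref{t1} and~\ref{t2}(ii). Whenever Proposition~\ref{many}(a) applies, it gives both evaluations, by Stirling's formula. We call a case \emph{Gaussian} if parts (a) and (b) both apply. Nothing more is then needed.

After extraction, either $|z|=o(\log L)$, or $|z|\ge c\log L$ and one of Sections~\ref{A}, \ref{C}, \ref{D} applies.

\subsection{Large $|z|$ and comparatively small $\delta$}\label{A}

Suppose that $z\to-\infty$ and $\delta=o(|z|)$, or that $z\to+\infty$ and $\delta=o(\beta z)$. Take $\tau=\ell=1$. Let $M=\lceil1/\delta\rceil$ in the first case and $M=\lceil\max(1/\delta,1/\beta)\rceil$ in the second. Then $\delta M=o(|z|)$, and \eqref{T} holds with $R=C|z|$.

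Let $m\in[1,M]$ be right-spread in the first case, or left-spread in the second. Then $\nu(m,\cdot)$ has density at least $cM^{-1}e^{c_0|z|-\delta M}$ on a set of measure $c_0$, so $m$ is smooth. By Lemma~\ref{geo}(ii), Proposition~\ref{many}(a) applies. By \eqref{crude}, $\log M\le L+C|z|$. So the case is Gaussian if $|z|\ge c\log L$, on taking the constant in $R$ large enough.

\subsection{The case $|z|=o(\log L)$}\label{B}

By \eqref{crude}, $\delta b=L^{o(1)}$. Also $|k-b|\le\int|m-x|\dd\nu\le Ce^{|z|}L$, so $k\sim b$. Proposition~\ref{few} applies with $\tau=\ell=1$, $M=\lceil1/\delta\rceil$ and $B=Ce^{|z|}$. This gives \eqref{goal}. It remains to evaluate $\PP(K=k)$.

If $z\to-\infty$, Section~\ref{A} does this. If $z\to+\infty$, then $k-b=\int(m-x)\dd\nu\ge-CL$. In the setting of Theorem~\ref{t2}(ii) this forces $a\ge k-b\ge L$. So in both settings $\delta=o(\beta)$, and Section~\ref{A} applies again.

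If $z\to z_0$ is finite, then $|k-b|=\mathcal O(L)$ and only $\alpha=0$ needs attention. Then $m\lambda_me^{\delta m}\to\kappa_0:=\theta S(z_0)^2$ as $m,b\to\infty$. Hence $\delta K$ converges in law to Gamma$(\kappa_0)$, and $\delta k$, $\delta^2v$ and $\kappa$ all tend to $\kappa_0$. Lemma~\ref{gam} gives $\PP(K=k)\sim\kappa^\kappa e^{-\kappa}/(k\Gamma(\kappa))$.

\subsection{The case $z\to-\infty$ and $\delta\ge c|z|$}\label{C}

This includes $k=0$. By \eqref{crude}, and since $0$ is right-spread, $|z|\asymp L$. Take $\tau=\ell=M=1$ and $R=|z|+1$. Then \eqref{T} holds and $0$ is smooth.

\subsubsection{Small $k$}

Let $k\le b^{1/3}$. The variable $X_0$ is independent of $(K,X-X_0)$, and $0\le X-X_0\le2K$. Thus $\E X_0=b-\mathcal O(k)$. The region $x\le1/|z|$ contributes $\mathcal O(1)$ to $\E X_0$, so $\sigma_0^2\ge cb/L$ and $k=o(\sigma_0)$. Moreover $\sigma_0^2\le\sigma^2\le\V(X-K)\le\sigma_0^2+k$. Proposition~\ref{many}(c) gives \eqref{goal}.

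If $\alpha=0$ and $k\ge1$, then $b\asymp S(z)^2$ and $m\lambda_m\asymp be^{-\delta m}$. So $e^{-\delta}\asymp k/b$ and $\sum_{m\ge2}m^2\lambda_m=\mathcal O(b^{-1/3})$. It follows that $\kappa\sim k$, and that $K$ is within $\mathcal O(b^{-1/3})$ of Poisson$(k)$ in total variation. Hence $\PP(K=k)\sim k^ke^{-k}/k!$, as required.

\subsubsection{Large $k$}

Let $k\ge b^\varepsilon$. We show that $\lambda_1\ge b^c$. Then $1$ is heavy and the case is Gaussian. By \eqref{crude}, some fixed $m\ge1$ has $\lambda_m\ge cb^\varepsilon$. If $m\ge2$, it suffices to find $x^*$ such that
\[
\lambda_m\le Ce^{m(s+|z|x^*)}\qquad\text{and}\qquad\lambda_1\ge e^{s+|z|(x^*-o(1))}.
\]

If $\alpha\ge3/5$, take $x^*=2\alpha$. By \eqref{cell}, $\chi_1=1$ on $[\alpha,2\alpha)$. Also $\chi_m(x)=0$ for $x\ge2m\alpha$, because $2m\alpha-\beta\ge m$.

If $\alpha<3/5$, take $x^*=3/2$. The first inequality holds since $m+1\le3m/2$. For the second, let $\alpha\to\alpha_0$. If $\alpha_0=0$, then $\int_{3/2}^{7/4}\chi_1\ge c$. Otherwise some multiple $j\alpha_0$ lies in $[3/2,2)$, and $\chi_1=1$ on $(j\alpha-c,j\alpha)$ by \eqref{cell}.

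\subsection{The case $z\ge c\log L$ and $\delta\ge c\beta z$}\label{D}

Take $\tau=\alpha$ and $\ell=1/z$. Put $\gamma=s-\alpha z=\beta z-\delta$. Let $u=\gamma/\beta$ if $\gamma>0$, and $u=0$ otherwise, so that $u\le(1-c)z$. When $\chi_m(x)>0$,
\begin{equation}\label{env}
y\ge0,\qquad\beta m\le1+y/z,\qquad sm-zx=\gamma m-y\le u-cy.
\end{equation}
Type $0$ contributes at most $\theta$ to $\int y\dd\nu$. In particular $b\le\theta+2k$. If $\alpha>0$, the saddle point equations give
\begin{equation}\label{def}
\int y\dd\nu=\alpha zd,\qquad\text{where }d=a+b-k\ge1.
\end{equation}

\subsubsection{Case $\beta\to0$}

Here $k\asymp b$. By \eqref{env} and \eqref{cell}, for $m\ge1$,
\begin{equation}\label{two}
m\lambda_m\le\frac Cze^{\gamma m-z(\beta m-1)_+},\qquad
m\,\nu(m,\mathrm dy)\ge\frac cze^{\gamma m}\dd y\ \text{ on }[0,1]\text{ if }\beta(m+1)\le1.
\end{equation}
We sum these bounds over $m$ and compare with $\E K=k$.
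\begin{itemize}
\item If $\gamma>0$, we get $ce^{u/2}\le az\le Ce^u$. We take $M=\lceil1/\beta\rceil$.
\item If $\gamma\le0$, we take $M=\lceil\min(1/\beta,1/|\gamma|)\rceil$ and get $M\asymp zb$. Hence $a+|\gamma|b\le C/z$.
\end{itemize}
In both cases $M\le Czb$, $u\le C\log(2+az)$, and \eqref{T} holds for $R\ge u+1$.

Next we bound $z$. Let $T=C(u+\log\log(zb))$. By \eqref{T}, the points with $y>T$ contribute $\mathcal O(1)$ to \eqref{def}. For $m\le b/(1+au)$ we have $\gamma m\le1$, so these positive types have total mass at most $CL/z$. The larger types have mass at most $k(1+au)/b$. Therefore
\begin{equation}\label{zb}
zd\le CT(L/z+1+au),\qquad\text{and so}\qquad z\le(a+\sqrt L)^{1+o(1)}.
\end{equation}

If $a\le L^{o(1)}$, then $u=\mathcal O(\log L)$ and $\ell\ge L^{-2/3}$. By \eqref{two}, Proposition~\ref{few} applies with $B=C(1+a)(1+u)$, and \eqref{goal} follows. Also \eqref{zb} gives $d=o(L)$. Hence $|k-b|=o(L)$, which is outside the setting of Theorem~\ref{t2}(ii).

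Otherwise we may assume $a\ge L^c$. Then $\gamma>0$, $z\le a^C$ and $u\le C\log a$. Take $R=C\log a$, so that $\log M\le e^R$. For a small fixed $\varepsilon$ and $(1-\varepsilon)/\beta\le m\le1/\beta-1$, the density of $M\nu(m,\mathrm dy)$ on $[0,1]$ is at least $cae^{-\varepsilon u}\ge\sqrt a$. All these types are smooth, and the case is Gaussian.

\subsubsection{Case $\beta\ge c$}

By \eqref{env}, condition \eqref{T} holds for bounded $M$ and $R\ge u+1$. We first describe type $1$. There is $\eta\in(0,1]$, equal to $1$ if $\alpha=0$, such that $\nu(1,\mathrm dy)\ge c\lambda_1\eta^{-1}\dd y$ on a subset of $[0,1]$ of measure $\eta$, and
\begin{equation}\label{one}
\eta\ge c(\alpha+1/z),\qquad\lambda_1\ge ce^\gamma/z,\qquad\int e^{y/2}\nu(1,\mathrm dy)\le C\lambda_1.
\end{equation}
For $\alpha=0$ this is immediate. For $\alpha>0$, put $\zeta=\alpha z$. By \eqref{cell}, the support of $\chi_1$ in the $j$-th cell lies in $[j\alpha,j\alpha/\beta)$. The last integral in \eqref{one} is therefore at most
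\[
Ce^\gamma\sum_{j\ge1}e^{-(j-1)\zeta/2}\min(\alpha,1/\zeta).
\]
If $\zeta\ge1/8$, take $\eta=\min(1,\alpha\zeta)$. The bound is then $\mathcal O(e^\gamma\eta/\zeta)$. Since $\chi_1=1$ on $[\alpha,\alpha+\alpha^2)$, the density of $\nu(1,\mathrm dy)$ is at least $ce^\gamma/\zeta$ on $[0,\eta)$.

If $\zeta<1/8$, take $\eta=1/(8z)$. The bound is then $\mathcal O(e^\gamma\eta)$. The cells inside $[1/(2z),1/z]$ have total length at least $1/(4z)$, and $\chi_1=1$ on a proportion at least $1/(2z)$ of each. There the density of $\nu(1,\mathrm dy)$ is at least $ce^\gamma$. This proves the description in both cases.

If $u\ge cz$, then $1$ is smooth for $M=1$ and $R=z+1$, and the case is Gaussian. From now on, $u=o(z)$. Then \eqref{T} gives
\begin{equation}\label{far}
\int_{y\ge z/3}(1+m+y)^2\dd\nu\le e^{-cz}.
\end{equation}

\paragraph{Suppose that $\alpha\le1/2$.}
By \eqref{cell}, a point of type $m\ge2$ has $x-\alpha m\ge\max(\alpha,1-2\alpha)\ge1/3$. So $\lambda_1\sim k$ by \eqref{far}. Then \eqref{one} and \eqref{def} give
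\[
b\le Ck(\alpha+1/z),\qquad\alpha z\le Ck.
\]
Hence $\eta\ge cb/k$, $z\le Ck^2$ and $e^\gamma\le Ck^3$. Take $M=1$ and $R=C\log k$. If $\alpha=0$, then $\lambda_1\eta^2\sim k$. If $\alpha>0$, then $R=\mathcal O(L)$ and $\lambda_1\eta^2\ge cb^2/k\ge cL^{10}$. In both cases $1$ is smooth, and the case is Gaussian.

\paragraph{Suppose that $\alpha>1/2$.}
Take $M=\lceil1/\beta\rceil$. For $m\ge1$, let $\mu_m$ be the mass of type $m$ in the $m$-th cell. All other points of positive type are covered by \eqref{far}. By \eqref{cell}, in this cell
\[
\nu(m,\mathrm dy)\asymp z^{-1}e^{\gamma m-y}\mathds 1_{0\le y<T_m}\dd y,\qquad T_m=\alpha z\min\bigl(1,(1/\beta-m)_+\bigr).
\]
Call $m$ \emph{full} if $T_m=\alpha z$. Type $1$ is full, and $m-1$ is full whenever $T_m>0$. By \eqref{def}, $zd\le Ck$. Also $e^\gamma\le Czk$, so we can take $R=C\log k$. A type with $\mu_m\ge k^c$ is heavy, and it is smooth if it is full.

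Some fixed $n\le M$ has $\mu_n\asymp k$. If $n=1$, the case is Gaussian. If $n\ge2$, then $e^{\gamma n}\ge czk$, and so
\begin{equation}\label{nb}
\mu_{n-1}\ge cz^{-1}(zk)^{1-1/n}\ge ck^{1-2/n}.
\end{equation}
The case is therefore Gaussian if $n\ge3$. It is also Gaussian if $n=2$ and $\mu_m\ge k^c$ for some $m\ne2$. This is clear for $m=1$ and $m=3$. For $m\ge4$, type $3$ is full and $\mu_3\ge ce^\gamma\mu_2\ge ck$.

There remains the case $n=2$ and $\sum_{m\ne2}\mu_m\le k^{o(1)}$, where the parity of $k$ can matter. By \eqref{nb}, $\mu_1\ge c$ and $z\ge k^{1-o(1)}$. So $d\le b^{o(1)}$, and only \eqref{goal} has to be proved.

Let $n^*$ be the number of points of type $2$ in the second cell, and let $y^*$ have the law of the coordinate $y$ of such a point. The contributions $K^\circ,Y^\circ$ of all other points have means and variances at most $k^{o(1)}$. With $\eta^*=\min(1,T_2)$, the variable $y^*/\eta^*$ has density at most $Ce^{-w}$ on $w\geq0$. By \eqref{def}, $\eta^*\ge k^{-o(1)}$. Consequently
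\[z^2\sigma^2\sim\mu_2\V y^*\asymp k(\eta^*)^2.\]

We have $K=2n^*+K^\circ$. Since $\mu_1\ge c$, each parity of $K^\circ$ has probability at least $c$. Hence $\PP(K=k)\asymp k^{-1/2}\asymp\max_j\PP(n^*=j)$. Conditioning on $K=k$ therefore multiplies the law of $(K^\circ,Y^\circ)$ by a bounded density, and $K^\circ+Y^\circ\le k^{1/4}$ with conditional probability $1-o(1)$.

Given $K=k$ and $(K^\circ,Y^\circ)$, the variable $Y-Y^\circ$ is a sum of $n^*=(k-K^\circ)/2$ independent copies of $y^*$. The classical local limit theorem for densities holds uniformly under the above density bound, by the inversion in Step 4 of Proposition~\ref{few}. So the conditional density of $Y$ at $\E Y$ is $\mathcal O(1/(z\sigma))$ when $n^*\ge k/4$, and is $(1+o(1))/(z\sigma\sqrt{2\pi})$ when $K^\circ+Y^\circ\le k^{1/4}$. By \eqref{remove}, the event $\{n^*<k/4\}$ contributes $\mathcal O(e^{-ck})$ to $p(k,b)$. This proves \eqref{goal} in the last case.\qed

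\begin{remarque}
The proof also gives
\begin{equation}\label{poly}
|z|\le(b+k)^C,\qquad\log p(k,b)=\mathcal O(\log(b+k))\qquad\text{if $\alpha=0$, or $k=0$, or $k> b^{1/3}$.}
\end{equation}
Indeed, $k\ge e^{c|z|}$ in Section~\ref{A} and when $\beta\geq c$, $u\ge cz$. So in every Gaussian case $R=\mathcal O(\log(b+k))$, while $M\le k$ and $1\le\det Q\le e^{\mathcal O(R)}$. In the other cases, $\sigma$ and $\PP(K=k)$ lie between fixed powers of $b$.
\end{remarque}

\section{A counterexample. Proof of point (iii) of Theorem~\ref{t2}}\label{s5}

Let $k\to\infty$ and put
\[
\alpha=(k\log^3k)^{-1/2},\qquad\zeta=\log(k\log k),\qquad z=\zeta/\alpha.
\]
Choose $s<z$ with $\E K=k$, and define $b=\E X$ and $a=\beta b/\alpha$. Then $(z,s)$ is the saddle point for $(a,b,k)$.

Let $\gamma=s-\alpha z$, and let $w_j$ be the mass of type $1$ in the $j$-th cell. By \eqref{cell},
\[w_j\le\theta e^{\gamma-(j-1)\zeta}\log(1/\beta),\]
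with asymptotic equality for $j=1,2$ because $z\alpha^2\to0$. As $w_1\le k$, we have $\gamma\le C\log k$. So \eqref{far} holds, and it covers all types $m\ge2$. It follows that $w_1\sim k$, $w_2\sim1/\zeta$ and $\sum_{j\ge3}jw_j=\mathcal O(1/k)$.

A point of type $1$ in the first cell lies in $[\alpha,\alpha/\beta)$. Its mean $\bar x$ satisfies $\bar x-\alpha\sim\alpha^2/2$. Then
\[
b-k\bar x=\int(x-m\bar x)\dd\nu\sim\frac\theta z+\alpha w_2\sim\frac{\theta+1}{z}.
\]
In particular $b\sim\alpha k$, so $k\sim8b^2\log^3b$. Also $a+b-k=(b-\alpha k)/\alpha\to\infty$.

Given $K=k$, with probability $1-o(1)$ the points of positive type are $k$ points of type $1$ in the first cell. The sum of $k$ such points has mean $k\bar x$ and standard deviation $\mathcal O(\alpha^2\sqrt k)=o(1/z)$. By Lemma~\ref{rep} with $s=-\infty$, the independent variable $X_0$ has density $x^{\theta-1}e^{-zx-F_0(z)}/\Gamma(\theta)$ on $(0,\alpha)$. Since $F_0(z)\le-\theta\log z$, this is at least $cz$ when $zx\sim\theta+1$. Hence $p(k,b)\ge cz\,\PP(K=k)$.

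On the other hand, $\sigma^2=\min_t\int(x-tm)^2\dd\nu\ge c\alpha^2w_2\ge c\zeta/z^2$. Therefore
\[
\frac{\PP(N_{a,b}=k)}{G\rho_k}=\frac{\sigma\sqrt{2\pi}\,p(k,b)}{\PP(K=k)}\ge c\sqrt\zeta\longrightarrow\infty.
\]
This proves (iii).\qed

\section{Deviations of logarithmic size. Proof of Theorem~\ref{t3}}\label{s6}

We first check \eqref{phi}. For $\alpha\in\{0,1\}$ it is a direct integration. Otherwise $g_s=e^{sf}$ with $f(x)=\{\beta x/\alpha\}-\{x/\alpha\}$. If $\alpha$ is irrational, the pair of fractional parts is equidistributed in the unit square. If $\beta=q/r$, then $f$ is periodic. By the Chinese remainder theorem, its law over a period is that of
\begin{equation}\label{crt}
\frac{n_1+U}{r}-\frac{n_2+U}{q},
\end{equation}
where $n_1,n_2,U$ are independent and uniform on $\{0,\dots,r-1\}$, $\{0,\dots,q-1\}$ and $[0,1)$. This gives \eqref{phi}.

For bounded $s$, Lemma~\ref{geo}(i) shows that $H''(s)\asymp L$, and that $H'(s)$ and $H'''(s)$ are $\mathcal O(L)$. Take $z=s+1/b$. Then $\E(K-X)=H'(s)+\mathcal O(1)$, $\V(K-X)=H''(s)+\mathcal O(1)$, and
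\[
\Psi(z,s)=\theta L+H(s)+h,\qquad h=\theta\int_0^\infty(g_s(bt)-1)(e^{-t}-\mathds 1_{t<1})\frac{\dd t}{t}=\mathcal O(1).
\]
Proposition~\ref{few} applies with $\tau=\ell=1$, $M=\lceil b\rceil$ and bounded $B$. Together with Lemma~\ref{rep}, it gives
\[
\mathcal C\sim\Gamma(\theta)e^{1+h}\,b\,\PP(K=k).
\]
So $\mathcal C\asymp1$ by Lemma~\ref{gam}.

Suppose that the bounded functions $t\mapsto g_s(bt)$ converge weakly to a constant $\phi$. This holds with $\phi=1$ if $s\to0$, and with $\phi=\phi_\alpha(s_0)$ if $\alpha$ is fixed and $s\to s_0$. Then $h\to-\gamma_{\rm E}\theta(\phi-1)$. The variable $X/b$ has L\'evy density $\theta g_s(bt)e^{-t}/t$, so it converges in law to Gamma$(\theta\phi)$, and so does $K/b$. Lemma~\ref{gam} gives $b\,\PP(K=k)\to e^{-1}/\Gamma(\theta\phi)$. This proves both limits for $\mathcal C$.

Finally, every integer $k=b+H'(0)+\mathcal O(\sqrt L)$ corresponds to some $s=\mathcal O(L^{-1/2})$. Taylor's formula gives $H''(s)\sim H''(0)$ and
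\[H(s)-sH'(s)=-\frac{(k-b-H'(0))^2}{2H''(0)}+o(1).\]
Summing over $k$ yields the central limit theorem.\qed

\section{Larger deviations and holes. Proof of Corollary~\ref{c4}}\label{s7}

For $k=0$, let $x_0$ be the supremum of the support of $\chi_0$. It equals $1$ if $\alpha=0$. Otherwise, by \eqref{cell}, it is the largest multiple of $\alpha$ below $1$, namely $\alpha\lceil a/b\rceil$. The equation $b=\theta\int\chi_0(x)e^{-zx}\dd x$ gives $z\sim-L/x_0$ and $F_0(z)=\mathcal O(b)$. By Lemma~\ref{rep} and \eqref{poly}, $\log\PP(N_{a,b}=0)\sim zb$. This proves (iii), and (i) for $k=0$.

Let $k\ge1$, and put $\varpi=1$ if $\alpha=0$. The saddle point minimizes the convex function
\[
\Xi(s,\delta)=\Psi+zb-sk=\theta\int_0^\infty\bigl(g_s(x)e^{-\delta x}-e^{-x}\bigr)\frac{\dd x}{x}+\delta b-sD.
\]
By \eqref{poly}, $\log\PP(N_{a,b}=k)=\min\Xi+o(|D|)$. Since $F_0(z)\ge-C\log(2+|z|)$, at the saddle point we have
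\begin{equation}\label{low}
\min\Xi\ge\sum_{m\ge1}\lambda_m+\delta b-sD-o(|D|).
\end{equation}

By \eqref{crt} or equidistribution, the extreme values of $m-x$ on the support of $\nu$ are $\pm\varpi$. So $g_s\le e^{\varpi|s|}$. Conversely, for each $\varepsilon>0$, the integral of $g_s$ over any interval of a suitable fixed length $C_\varepsilon$ is at least $c_\varepsilon e^{(\varpi-\varepsilon)|s|}$. Let $T=\log(|D|/L)$. The choice $\delta=1/b$, $s=\operatorname{sgn}(D)T/\varpi$ gives
\begin{equation}\label{up}
\min\Xi\le-|D|T/\varpi+\mathcal O(|D|).
\end{equation}

\paragraph{Case $D=o(b)$.}
At the saddle point, \eqref{low} and \eqref{up} give $|s|\to\infty$ and $\sum\lambda_m+\delta b\le|sD|$. Hence $\delta=o(|s|)$. Since $\sum\lambda_m\ge\theta\int_1^\infty g_s(x)e^{-\delta x}\dd x/x$, we get
\[
e^{(\varpi-o(1))|s|}\log(2+1/\delta)\le|D|.
\]
If $|D|\ge\sqrt b$, then $\log|D|\sim T$. If $|D|<\sqrt b$, then $|s|=\mathcal O(L)$, so $\log(1/\delta)\ge L/3$. In both cases $|s|\le(1+o(1))T/\varpi$, and \eqref{low} matches \eqref{up}. This proves (ii), and (i) for $D=o(b)$.

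\paragraph{Case $\alpha=0$ and $D\le-cb$.}
The bound $b\ge\theta\int_0^1(1-x)e^{-zx}\dd x$ gives $z\ge-(1+o(1))L$. Hence $\delta b-sD=\delta k-zD\ge-(1+o(1))|D|L$. This matches \eqref{up}, since $T\sim L$.

\paragraph{Case $\alpha=0$ and $D\ge cb$.}
For $z>0$ we have $\lambda_m\le\theta e^{s-\delta(m-1)}/z$. The choice $s=\log(D^2/b)$, $\delta=D/b$ thus gives $\min\Xi\le-D\log(D^2/b)+\mathcal O(D)$.

At the saddle point, $k\ge\lambda_1\ge ce^s/(1+z_+)$. With \eqref{poly}, this gives $s\le(1+o(1))\log k+\log(1+\delta)$. Since $\delta b-D\log(1+\delta)\ge-D\log^+(D/b)$, the matching lower bound follows from \eqref{low}.\qed

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{geo}}

The case $\alpha=0$ is immediate, so let $\alpha>0$. The support conditions follow from \eqref{cell}, which also shows that $\chi_m=1$ on the cell containing $m$.

If $\alpha\le1/8$, the interval $[m+\frac14,m+\frac34]$ contains cells of total length at least $1/4$. By \eqref{cell}, $\chi_m=1$ on the last quarter of each. For $m\ge1$, the same holds for $[m-\frac34,m-\frac14]$ with first quarters. So every $m$ is spread on both sides. This also proves $\int\chi_m\ge c_0$ for all $\alpha$, as the cell containing $m$ suffices when $\alpha>1/8$.

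If $\alpha>1/8$ and $\beta\ge1/20$, write the cell containing $m$ as $[m-r_-,m+r_+)$. Either $r_+\ge\beta/2$, or $\chi_m=1$ on the second half of the next cell. For $m\ge1$, either $r_-\ge\beta/2$, or $\chi_m=1$ on the first half of the previous cell. Again every $m$ is spread on both sides.

If $\beta<1/20$, the relative position of $m$ in its cell is $\{m\beta/\alpha\}$. Thus $m$ is right-spread when this is at most $3/4$, and left-spread when it is at least $1/4$. These positions start at $0$ and advance modulo $1$ by the step $\beta/\alpha<1/19$. They complete a turn within $\lceil1/\beta\rceil$ steps. This gives (ii).

The bound on $\int\chi_m(x)\dd x/x$ follows from the support conditions unless $m=1$ and $\alpha<1/2$. In that case, each of the at most $2/\alpha$ relevant cells contributes at most $\log(1/\beta)\le2\alpha$.\qed

\subsection*{Proof of Lemma~\ref{cos}}

We may assume $\xi\ne0$. The set of $y\in[-1,1]$ for which $\xi y+\psi$ is within $\varepsilon$ of $2\pi\Z$ has measure at most $C\varepsilon(1+1/|\xi|)$. For $\varepsilon=c\eta\min(1,|\xi|)$, it carries at most half of the mass of $f$. On its complement, $1-\cos(\xi y+\psi)\ge c\varepsilon^2$.\qed

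\subsection*{Proof of Lemma~\ref{shift}}

As in \eqref{mecke}, $n\PP(U=n)=\E f(n-U)$, where $f(m)=m\E Z_m\in[0,A]$ for $m\ge1$ and $f(m)=0$ otherwise. So it suffices to bound the total variation distance between $U$ and $U+|n-n'|$.

Extract from $(Z_m)$ an independent Poisson process with intensity $\epsilon/m$ on the integers of $(q_1,q_2]$. It is empty with probability at most $(2q_1/q_2)^\epsilon$. Given that it is not empty, $U$ has an independent summand with law proportional to $1/m$ on $(q_1,q_2]$. This law is monotone and its atoms are at most $C/q_1$. A shift by $|n-n'|$ therefore changes it by at most $C|n-n'|/q_1$ in total variation.\qed

\begin{thebibliography}{99}

\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e. \emph{Logarithmic combinatorial structures: a probabilistic approach}. European Mathematical Society, 2003.

\bibitem{AKZ} R. Arratia, F. Kochman and S. Zabell. Large deviation asymptotics for a random variable with L\'evy measure supported by $[0,1]$. arXiv:1606.03524.

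\bibitem{B1} V. Bahier. On the number of eigenvalues of modified permutation matrices in mesoscopic intervals. arXiv:1611.06699.

\bibitem{B2} V. Bahier. On a limiting point process related to modified permutation matrices. arXiv:1803.03546.

\bibitem{BN} V. Bahier and J. Najnudel. On smooth mesoscopic linear statistics of the eigenvalues of random permutation matrices. arXiv:1910.03621.

\bibitem{BaN} O. Barndorff-Nielsen. \emph{Information and exponential families in statistical theory}. Wiley, 1978.

\bibitem{BD} G. Ben Arous and K. Dang. On fluctuations of eigenvalues of random permutation matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 51:620--647, 2015.

\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali. Mod-$\phi$ convergence I: Normality zones and precise deviations. arXiv:1304.2934.

\bibitem{HT} A. Hildebrand and G. Tenenbaum. On the number of prime factors of an integer. \emph{Duke Math. J.}, 56:471--501, 1988.

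\bibitem{K} J. F. C. Kingman. \emph{Poisson processes}. Oxford University Press, 1993.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson process}. Cambridge University Press, 2017.

\bibitem{NN} J. Najnudel and A. Nikeghbali. The distribution of eigenvalues of randomized permutation matrices. \emph{Ann. Inst. Fourier}, 63:773--838, 2013.

\bibitem{W1} K. Wieand. Eigenvalue distributions of random permutation matrices. \emph{Ann. Probab.}, 28:1563--1587, 2000.

\bibitem{W2} K. Wieand. Permutation matrices, wreath products, and the distribution of eigenvalues. \emph{J. Theoret. Probab.}, 16:599--623, 2003.

\end{thebibliography}

\end{document}
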